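\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16cm,24cm},centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\newtheorem{ex}[df]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\FML}{FML}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\begin{center}
\LARGE A stable Gizatullin theorem in all dimensions
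\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

{\small\noindent ABSTRACT. Let $X$ be an affine variety containing a dense algebraic torus, possibly with a subset of codimension two removed. For large $N$ we determine the rational invariants and the invariant divisors of the group generated by all additive group actions on $X\times\A^N$. In particular, this group is infinitely transitive on the smooth locus, outside a subset of codimension two, if and only if every non-zero wedge product of logarithmic differentials of characters has a pole on $X$. This is a stable version, in any dimension, of Gizatullin's characterization of quasi-homogeneous surfaces. It applies to the affine cones over all projective varieties of cluster type with rational singularities, and it solves the puncturing problem of Hassett and Tschinkel for these varieties.\par}

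\tableofcontents

\section{Introduction}

All varieties are irreducible and defined over an algebraically closed field $\K$ of characteristic zero. An open subset is called \emph{big} if its complement has codimension at least two.

\medskip
For a variety $X$ let $\SAut(X)$ be the subgroup of $\Aut(X)$ generated by all actions of the additive group $\Ga$. Its field of rational invariants
$$\FML(X)=\K(X)^{\SAut(X)}$$
is the \emph{field Makar-Limanov invariant}. The group $\SAut(X)$ has an open orbit if and only if $\FML(X)=\K$. If $X$ is affine of dimension at least two, the action on this orbit is infinitely transitive, that is, $m$-transitive for every $m$ (\cite{AFKKZ}, Cor.~1.14 and Theorem~2.2). One calls $X$ \emph{generically flexible} if there is an open orbit, \emph{flexible in codimension one} if this orbit is big in the smooth locus $X_\reg$, and \emph{flexible} if it equals $X_\reg$. For surfaces the first two properties coincide, and they can be read off from a chain of divisors.

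\begin{prop}[\cite{Gi}, \cite{Du1}; see \cite{Ko}, Prop.~1.1]\label{Giz}
Let $V$ be a normal affine surface other than $\Gm^2$ and $\Gm\times\A^1$. The following are equivalent:
\begin{itemize}
\item[(1)] Every $\SAut(V)$-invariant regular function is constant.
\item[(2)] $\Aut(V)$ has an orbit with finite complement.
\item[(3)] $V$ can be completed by a chain of smooth rational curves.
\end{itemize}
\end{prop}

Gizatullin conjectured that the orbit in (2) is all of $V$ when $V$ is smooth. Kovalenko \cite{Ko} found counter-examples and asked whether they become flexible after multiplication by an affine space.

In higher dimension already Proposition \ref{Giz} breaks down. An open orbit need not be big (\cite{Ga}, \cite{Ni}). Moreover, varieties as simple as the Russell cubic $\{x+x^2y+z^2+t^3=0\}$ or the cone over a smooth cubic surface are not generically flexible (\cite{ML}, \cite{CPW}). It is therefore natural to look for a criterion in the stable setting of Kovalenko's question. Multiplication by an affine space is known to produce an open orbit in several cases: for Danielewski surfaces \cite{Da}, for the Russell cubic (\cite{Du2}, \cite{Po}) and for certain rigid surfaces \cite{Du3}; see also \cite{Tr} for trinomial varieties. These results depend on explicit equations or on explicit $\A^1$-bundle structures.

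\medskip
The aim of this article is to give a complete criterion for all affine varieties $X$ satisfying the following condition:
$$(*)\qquad X \text{ has an open subset isomorphic to a big open subset } T^\circ \text{ of a torus } T=\Gm^n.$$
The torus is not assumed to act on $X$. Nothing is assumed about the singularities of $X$ or of $X\setminus T^\circ$, and the components of $X\setminus T^\circ$ may have any birational type. Condition $(*)$ holds for Gizatullin surfaces, for the Russell cubic, for every partial compactification of a connected linear algebraic group or of a cluster variety, and by definition for all varieties of cluster type (\cite{Mo}, Def.~2.6). We regard the character lattice $M$ of $T$ as a group of rational functions on $X$.

\begin{thm}\label{Main}
For an affine variety $X$ satisfying $(*)$ the following are equivalent:
\begin{itemize}
\item[(1)] $\FML(X\times\A^N)=\K$ for some $N$.
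\item[(2)] For all large $N$ the group $\SAut(X\times\A^N)$ acts infinitely transitively on a big open subset of $X_\reg\times\A^N$.
\item[(3)] There are a basis $t_1,\dots,t_n$ of $M$ and prime divisors $E_1,\dots,E_n$ of $X_\reg$ such that $t_i$ vanishes along $E_i$, while $t_{i+1},\dots,t_n$ restrict to algebraically independent functions on $E_i$.
\item[(4)] Every non-zero form $\dlog\chi_1\wedge\dots\wedge\dlog\chi_p$ with $p\geq1$ and $\chi_i\in M$ has a pole on $X_\reg$.
\item[(5)] There is a dominant morphism from an affine space to $X_\reg$.
\end{itemize}
In this case every big open subset of $X_\reg$ is dominated by an affine space.
\end{thm}

Conditions (1)--(3) correspond to those of Proposition \ref{Giz}. Condition (4) says that the evident differential obstruction is the only one. For a Gizatullin surface one removes the degenerate fiber of an $\A^1$-fibration to obtain $\A^1\times\Gm$, and takes for $E_1$ a section and for $E_2$ a component of that fiber.

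When these conditions fail we still get a full answer. There is a largest primitive sublattice $M_X\subseteq M$ whose logarithmic volume form is regular on $X_\reg$, and
$$\FML(X\times\A^N)=\K(M_X)\quad\text{for all large }N.$$
The invariant divisors are exactly those forced by this field. See Theorem \ref{General} for the precise statement.

For cones, condition (4) holds automatically.

\begin{cor}\label{Cones}
Let $V$ be a normal projective variety of positive dimension with rational singularities which satisfies $(*)$.
\begin{itemize}
\item[(1)] For every ample Cartier divisor $H$ the affine cone $X=\Spec\bigoplus_{m\geq0}H^0(V,mH)$ satisfies the conditions of Theorem \ref{Main}.
\item[(2)] For every closed subset $Z\subseteq V$ of codimension at least two, $V_\reg\setminus Z$ is dominated by an affine space. If $\K=\overline{\mathbb Q}$, integral points are potentially dense on $V\setminus Z$.
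\end{itemize}
\end{cor}

Flexibility of cones and torsors has been obtained from group actions or from coverings by affine spaces (\cite{AKZ}, \cite{APS}). For varieties of cluster type with mild singularities the existence of a cylinder is shown in \cite{AFYM}. Assertion (2) answers the arithmetic puncturing problem of Hassett and Tschinkel \cite{HT} for these varieties. The toric case is contained in \cite{HT}, and certain rationally connected threefolds are treated in \cite{MR}.

\medskip
The main point is the implication (3)$\Rightarrow$(1), which has two ingredients. The first one produces a $\Ga$-action whose orbits cross a given boundary divisor, provided that this divisor dominates a quotient torus of dimension $n-1$. For this we use Danielewski's fiber product trick \cite{Da} to compare $X$ with a model resembling a suspension in the sense of \cite{KZ}. This is the idea which Dubouloz \cite{Du2} applied to the Russell cubic; here it is carried out for arbitrary divisorial valuations. In (3), however, only $E_1$ is guaranteed to have the required property. The second ingredient removes this restriction. We run the flows attached to $E_1,\dots,E_{j-1}$ for times which have poles of high order along $E_j$. This changes the torus chart, and in the new chart $E_j$ has the required property.

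The method works at generic points of divisors. It does not decide whether the exceptional set in (2) is empty, and we make no attempt to minimize $N$.

\medskip
The article is organized as follows. Section 2 introduces polar chains and stable cylinders. In Section 3 we construct the group actions and prove Theorems \ref{General} and \ref{Main}. Section 4 contains the proof of Corollary \ref{Cones} and further applications.

\section{Preliminaries}

\subsection{Logarithmic forms and polar chains}

A valuation $v$ is \emph{trivial} on a field $K$ if $v(K^*)=0$. If $K=\K(f_1,\dots,f_p)$ with algebraically independent $f_i$, this means that $v(f_i)=0$ for all $i$ and that the residues of the $f_i$ are algebraically independent over $\K$. The \emph{Gauss extension} of a valuation of a field $F$ to $F(w_1,\dots,w_b)$, with respect to $w=(w_1,\dots,w_b)$, assigns to a polynomial the least value of its coefficients. Thus the Gauss extension of $\ord_E$ is $\ord_{E\times\A^b}$.

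\medskip
\noindent\textbf{Notation:} In this subsection $X$ is a variety satisfying $(*)$. For a sublattice $L\subseteq M$ with basis $\chi_1,\dots,\chi_p$ we let $\K(L)=\K(\chi_1,\dots,\chi_p)$ and
$$\omega_L=\dlog\chi_1\wedge\dots\wedge\dlog\chi_p,\qquad \omega_{0}=1.$$
This form is well defined up to sign. We call $L$ \emph{regular} if $L$ is primitive and $\omega_L$ is regular on $X_\reg$. For a prime divisor $E$ of $X_\reg$ we put $L_E=\{\chi\in L\mid\ord_E\chi=0\}$.

\begin{lemma}\label{Pole}
The form $\omega_L$ has a pole along $E$ if and only if $L_E\neq L$ and $\ord_E$ is trivial on $\K(L_E)$.
\end{lemma}

\begin{proof}
If $L_E=L$, there is no pole. Otherwise write $L=\Z t\oplus L_E$ with $m=\ord_Et>0$, and let $\tau$ be a local equation of $E$. Modulo forms which are regular along $E$ we have $\omega_L=\pm m\dlog\tau\wedge\omega_{L_E}$. So there is a pole if and only if $\omega_{L_E}$ pulls back to a non-zero form on $E$. In characteristic zero this means that a basis of $L_E$ restricts to algebraically independent functions on $E$.
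\end{proof}

\begin{df}\label{Chain}
A \emph{polar chain} is a sequence $E_1,\dots,E_r$ ($r\geq 0$) of prime divisors of $X_\reg$ such that, with
$$L_0=M,\qquad L_i=(L_{i-1})_{E_i},$$
the form $\omega_{L_{i-1}}$ has a pole along $E_i$ for each $i$. We choose characters $t_i$ with $L_{i-1}=\Z t_i\oplus L_i$ and $\ord_{E_i}t_i>0$. The chain is \emph{maximal} if $L_r$ is regular.
\end{df}

Each $L_i$ is primitive of rank $n-i$, so maximal chains exist. By Lemma \ref{Pole}, condition (3) of Theorem \ref{Main} says that there is a polar chain of length $n$.

The next lemma is the familiar obstruction coming from logarithmic forms. Here and below $s$ denotes the coordinate on the second factor of $B\times\A^1$.

\begin{lemma}\label{Obstruction}
Let $L$ be regular, let $B$ be a smooth variety and let $\varphi:B\times\A^1\to X_\reg$ be a dominant morphism. Then $\varphi^*\K(L)\subseteq\K(B)$. In particular, $\K(L)\subseteq\FML(X\times\A^N)$ for every $N$.
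\end{lemma}

\begin{proof}
Let $\chi_1,\dots,\chi_p$ be a basis of $L$ and let $(z_j)$ be a transcendence basis of $\K(B)$. Write
$$\varphi^*\dlog\chi_i=a_i\,ds+\beta_i,\qquad\beta_i=\sum_jb_{ij}\,dz_j .$$
As rational functions of $s$, the $a_i$ vanish at infinity and the $b_{ij}$ have no pole there. Hence the coefficients of the contraction
$$\iota_{\partial/\partial s}\,\varphi^*\omega_L=\sum_i(-1)^{i-1}a_i\bigwedge_{j\neq i}\beta_j$$
vanish at infinity. They are polynomials in $s$, because $\varphi^*\omega_L$ is regular. So the contraction is zero. Since the forms $\varphi^*\dlog\chi_i$ are linearly independent, all $a_i$ vanish.

For the last assertion take $B=X_\reg\times\A^N$ and let $\varphi$ be the action morphism of a $\Ga$-action, followed by the projection to $X_\reg$.
\end{proof}

\subsection{Stable cylinders}

By an \emph{affine bundle} we mean a Zariski locally trivial $\A^m$-bundle with affine-linear transition maps. Over an affine base it has a section and is therefore a vector bundle. Vector bundles on the affine line over a field are trivial. Hence an affine bundle over $B\times\A^1$ becomes trivial after $B$ is replaced by a dense open subset.

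\begin{df}
A morphism of varieties is \emph{admissible} if it is a composition of open immersions and affine bundles. A \emph{stable cylinder} on $X$ is an admissible morphism $\varphi:B\times\A^1\to X$. It \emph{crosses} a prime divisor $D$ if $\varphi^{-1}(D)$ dominates $B$.
\end{df}

Admissible morphisms are smooth and dominant. Stable cylinders give group actions by a variant of Jouanolou's trick \cite{Jo}.

\begin{lemma}\label{Action}
Let $\varphi:B\times\A^1\to X$ be a stable cylinder on a quasi-affine variety $X$. For all large $N$ there are a $\Ga$-action on $X\times\A^N$, a dense open subset $B'\times\A^1\subseteq X\times\A^N$ and a dominant morphism $\beta:B'\to B$ with the following properties:
\begin{itemize}
\item[(1)] On $B'\times\A^1$ the projection to $X$ equals $\varphi\circ(\beta\times\mathrm{id})$.
\item[(2)] On $B'\times\A^1$ an element $c\in\Ga$ acts by $(b,s)\mapsto(b,s+c\,\gamma(b))$, where $\gamma$ is a unit on $B'$.
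\item[(3)] For a prime divisor $D$ of $X$, the divisor $D\times\A^N$ is invariant if and only if $\varphi$ does not cross $D$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to find one $N$. Embed $X$ as a dense open subset into an affine variety $\bar X$.

\medskip
\noindent\textbf{Claim:} For every admissible morphism $Y\to\bar X$ there are a principal open subset $W\subseteq\bar X\times\A^N$ and an $\bar X$-morphism $W\to Y$ which is a composition of affine bundles and trivial $\Gm$-bundles.

\medskip
\noindent\textit{Proof of the Claim:} For $Y=\bar X$ take $W=\bar X$. Suppose that $W\to Y$ has been found, and let $Y'\to Y$ be an affine bundle or an open immersion. Put $W'=W\times_YY'$. The morphism $W'\to Y'$ is again a composition of the required kind.

In the first case $W'$ is a vector bundle over the affine variety $W$. So it is a direct summand of a trivial bundle, and we obtain a vector bundle $W\times\A^m\to W'$. In the second case let $h_1,\dots,h_m$ generate the ideal of $W\setminus W'$ and put
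$$W''=\Big\{(w,u)\in W\times\A^m\ \Big|\ \sum h_i(w)u_i\neq0\Big\}.$$
Then $(w,u)\mapsto(w,\sum h_i(w)u_i)$ is an affine bundle $W''\to W'\times\Gm$. Both $W\times\A^m$ and $W''$ are principal open subsets of $\bar X\times\A^{N+m}$. The Claim follows by induction.

\medskip
We may assume that $B$ is affine. Apply the Claim to $Y=B\times\A^1$ and trivialize the bundles one after another, each time replacing the base of the cylinder by a principal open subset. This yields a principal open subset $\{g\neq0\}\cong B'\times\A^1$ of $\bar X\times\A^N$ satisfying (1). It lies in $X\times\A^N$.

Being a unit on $B'\times\A^1$, the function $g$ does not depend on $s$. For large $l$ the locally nilpotent derivation $g^l\partial/\partial s$ maps the coordinate ring of $\bar X\times\A^N$ into the ideal $(g)$. The corresponding action fixes $\{g=0\}$ pointwise. Hence it preserves $X\times\A^N$, and it satisfies (2).

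Finally, the prime divisor $D\times\A^N$ is not invariant if and only if the orbits meeting it fill a dense subset. By (1) and (2) this happens if and only if $\varphi$ crosses $D$.
\end{proof}

\section{Actions of the automorphism groups of cylinders}

\subsection{Crossing a boundary divisor}

We start with a version of the fiber product trick for valuations. It requires no smoothness over the base, so that multiple fibers are allowed.

\begin{lemma}\label{Gluing}
Let $K_0$ be a finitely generated extension of $\K$ and let $x=(x_1,\dots,x_b)$, $y=(y_1,\dots,y_b)$ be independent variables. Let $\ord$ and $\ord'$ be divisorial valuations of $K_0(y)$ and $K_0(x)$ which are non-trivial on $K_0$. Assume that the two completions are isomorphic over $K_0$ as valued fields. Then there are affine-linear changes of coordinates
$$x\mapsto\xi\quad\text{over }K_0(y),\qquad y\mapsto\eta\quad\text{over }K_0(x),$$
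such that the Gauss extension of $\ord$ with respect to $\xi$ and the Gauss extension of $\ord'$ with respect to $\eta$ are the same valuation of $K_0(x,y)$.
\end{lemma}

\begin{proof}
Let $F$ be the completion of $K_0(y)$ and let $\theta:K_0(x)\to F$ be the given embedding, which preserves values and has dense image. Fix $t\in K_0$ with $m=\ord t>0$. We write $\equiv$ for entrywise congruence modulo elements of positive value.

A rational vector field has a pole of finite order along a divisor. Hence there is a constant $C\geq 0$ such that each of the derivations $\partial/\partial y_i$ of $K_0(y)$ and $\partial/\partial x_i$ of $K_0(x)$ lowers values by at most $C$. So all of them extend continuously to $F$. Let $D_i$ be the extension of $\partial/\partial y_i$. Every continuous $K_0$-derivation $D$ of $F$ equals $\sum D(y_i)D_i$, since this holds on $K_0(y)$. Applying this to the extensions of the $\partial/\partial x_i$, we see that the matrix
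$$J=\big(D_j\theta(x_i)\big)_{i,j}$$
is invertible. Choose $A\in\GL_b(K_0(y))$ with $AJ\equiv1$.

Let $w=(w_1,\dots,w_b)$ be new variables and let $\Omega$ be the completion of $F(w)$ for the Gauss extension. Extend the $D_i$ to $\Omega$ by $D_iw_j=0$; they still lower values by at most $C$. For $km>C$ the derivation $\delta=t^k\sum w_iD_i$ raises values by at least $km-C$. As the residue characteristic is zero, $\rho=\exp\delta$ is a value preserving automorphism of $\Omega$ over $K_0(w)$. We have
$$\rho^{-1}(y)=y-t^kw,\qquad\rho(\theta x)=\theta x+t^kJw+R,$$
where the entries of $R$ have value at least $2(km-C)+\min_i\ord\theta(x_i)$. Fix $k$ so large that $t^{-k}AR\equiv0$. Then choose $g\in K_0(y)^b$ and $h\in K_0(x)^b$ with $t^{-k}A(\theta x-g)\equiv0$ and $t^{-k}(\theta h-y)\equiv0$, and put
$$\xi=t^{-k}A(x-g),\qquad\eta=t^{-k}(h-y).$$

Consider the $K_0$-homomorphisms
\begin{align*}
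\varepsilon&:K_0(y)[x]\to\Omega,&y&\mapsto y,&x&\mapsto\rho(\theta x),\\
\varepsilon'&:K_0(x)[y]\to\Omega,&y&\mapsto y-t^kw,&x&\mapsto\theta x.
\end{align*}
By our choices $\varepsilon(\xi)\equiv w\equiv\varepsilon'(\eta)$. The residues of the $w_i$ are algebraically independent over the residue field of $F$. Therefore $\varepsilon$ and $\varepsilon'$ are injective, and they pull the valuation of $\Omega$ back to the two Gauss extensions in the statement. These coincide because $\varepsilon=\rho\circ\varepsilon'$ on $K_0[x,y]$.
\end{proof}

\begin{prop}\label{Crossing}
Let $Y$ and $S$ be smooth varieties. Let $Y^\circ\subseteq Y$ be an open subset which is identified with a big open subset of $S\times\Gm\times\A^a$, and let $t$ be the coordinate on $\Gm$. Let $E\subseteq Y\setminus Y^\circ$ be a prime divisor such that $\ord_E$ is trivial on $\K(S)$ and $m=\ord_Et>0$. Then there is a stable cylinder $\psi:B\times\A^1\to Y$ such that:
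\begin{itemize}
\item[(1)] $\psi$ crosses $E$, and its image lies in $Y^\circ\cup E$.
\item[(2)] $\psi^*\K(S)\subseteq\K(B)$, and $\psi^*t\in\K(B)[s]$ is a polynomial of positive degree.
\end{itemize}
\end{prop}

\begin{proof}
Put $K=\K(S)$ and $b=a+2$. Let $\tilde Y$, $\tilde Y^\circ$ and $\tilde E$ be the products of $Y$, $Y^\circ$ and $E$ with a plane $\A^2$ with coordinates $\lambda,\mu$. Then $\tilde Y^\circ$ is big in $S\times\Gm\times\A^b$. We denote the coordinates on this $\A^b$ by $y$.

\medskip
\noindent\textit{Step 1: A model.} Let $\tau$ be a local equation of $E$ and put
$$\nu=\lambda\tau,\qquad v=t/\nu^m .$$
Then $\nu$ is a uniformizer along $\tilde E$. The residue $\bar v$ of $v$ is $\lambda^{-m}$ times an element of $\K(E)^*$. Choose a transcendence basis $z=(z_1,\dots,z_a)$ of $\K(E)$ over $K$. Then $(\bar v,z)$ is a transcendence basis of $\K(E)(\lambda)$ over $K$. Let $f(\bar v,z,s)\in K(\bar v,z)[s]$ be the minimal polynomial of a primitive element of $\K(E)(\lambda)$ over $K(\bar v,z)$.

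Let $B_0$ be a dense open subset of $S\times\A^{a+2}$, with coordinates $(v,z,\mu)$, on which $v$ and $\mu$ are units and the coefficients of $f$ are regular. On $Z=B_0\times\A^1$ consider the prime divisor $E'=\{f=0\}$ and the functions
$$\nu'=\mu f,\qquad t=v\,\nu'^{\,m},\qquad x=(\nu',z,s).$$
The projection to $S$ and the functions $t,x$ define an open immersion
$$Z^\circ=Z\setminus E'\hookrightarrow S\times\Gm\times\A^b,$$
since we recover $v=t/\nu'^{\,m}$ and then $\mu=\nu'/f(v,z,s)$. Thus, with $K_0=K(t)$, we have $\K(\tilde Y)=K_0(y)$ and $\K(Z)=K_0(x)$.

The local rings of $\tilde Y$ along $\tilde E$ and of $Z$ along $E'$ both contain the field $K(v)$. By construction their residue fields are isomorphic over $K(v)$ to $\kappa=\K(E)(\lambda,\mu)$. In characteristic zero every subfield of a complete discrete valuation ring lies in a coefficient field. So the completed local rings are $\kappa[[\nu]]$ and $\kappa[[\nu']]$, with $K(v)\subseteq\kappa$. The $\kappa$-isomorphism $\nu\mapsto\nu'$ sends $v\nu^m$ to $v\nu'^{\,m}$ and is therefore an isomorphism over $K_0$. Hence Lemma \ref{Gluing} applies to $\ord_{\tilde E}$ and $\ord_{E'}$ and provides coordinates $\xi$ and $\eta$.

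\medskip
\noindent\textit{Step 2: Two affine bundles.} Choose an open neighbourhood $U$ of the generic point of $\tilde E$ such that $U\setminus\tilde E\subseteq\tilde Y^\circ$ and such that the change of coordinates $x\mapsto\xi$ is regular and invertible over $U\setminus\tilde E$. Glue $\tilde Y^\circ\times\A^b_x$ and $U\times\A^b_\xi$ by this change of coordinates. We obtain an affine bundle $P\to\tilde Y^\circ\cup U$.

In the same way $y\mapsto\eta$ defines an affine bundle $P'$ over an open subset of $Z$ which contains $Z^\circ$ and the generic point of $E'$. The complement of this subset does not dominate $B_0$. So after shrinking $B_0$ we may assume that $P'$ is a bundle over all of $Z$, and that it is trivial. Then
$$P'\cong B_1\times\A^1,\qquad B_1=B_0\times\A^b .$$

Both $P$ and $P'$ have the function field $K_0(x,y)$. We claim that the birational map $P'\dashrightarrow P$ is a local isomorphism at every point of codimension one. Indeed, $\tilde Y^\circ\times\A^b_x$ and $Z^\circ\times\A^b_y$ are open subsets of $S\times\Gm\times\A^b_x\times\A^b_y$, and the first of them is big. This settles the points over $Z^\circ$. The only remaining point is the generic point of the preimage of $E'$. By Lemma \ref{Gluing} its local ring equals the local ring of $P$ along the preimage of $\tilde E$.

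Consequently $P'\dashrightarrow P$ is an open immersion outside a closed subset of codimension at least two. This subset does not dominate $B_1$. So for some dense open $B\subseteq B_1$ we obtain an admissible morphism
$$\psi:B\times\A^1\hookrightarrow P\to\tilde Y\to Y .$$
Its image lies in $Y^\circ\cup E$, it maps $\{f=0\}$ into $E$, and $\psi^*t=v(\mu f)^m$. Together with $K\subseteq\K(B_0)$ this proves (1) and (2).
\end{proof}

\subsection{The cylinders attached to a polar chain}

The next proposition is the central step.

\begin{prop}\label{Induction}
Let $X$ be a smooth quasi-affine variety satisfying $(*)$, and let $E_1,\dots,E_r$ be a polar chain, with $L_j$ and $t_j$ as in Definition \ref{Chain}. Then there are stable cylinders $\varphi_j:B_j\times\A^1\to X$, $1\leq j\leq r$, such that:
\begin{itemize}
\item[(1)] $\varphi_j^*\K(L_j)\subseteq\K(B_j)$, and $\varphi_j^*t_j\in\K(B_j)[s]$ is a polynomial of positive degree.
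\item[(2)] $\varphi_j$ crosses $E_j$.
\item[(3)] Let $p\in\K[L_j][t_j^{\pm1}]$ be an irreducible Laurent polynomial in which at least two powers of $t_j$ occur, and let $D\subseteq X$ be the closure of its zero set in $T^\circ$. Then one of $\varphi_1,\dots,\varphi_j$ crosses $D$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\varphi_1,\dots,\varphi_{j-1}$ have been constructed. Lemma \ref{Action} turns them into $\Ga$-actions $H_1,\dots,H_{j-1}$ on some $X\times\A^N$. Put $F=\K(X\times\A^N)$. By (1), the action $H_i$ fixes $\K(L_i)$, and
\begin{equation}\label{Polynomial}
t_i\circ H_i(c)\in F[c]\quad\text{is a polynomial of positive degree in }c .
\end{equation}

Let $t=t_j$, and let $U\subseteq X$ be the largest open subset on which $t$ is a unit. It contains $T^\circ$ and is disjoint from $E_j$. Since $t\in L_{j-1}\subseteq L_i$ for $i<j$, both $t$ and $U\times\A^N$ are invariant under all $H_i$. Introduce new coordinates $c=(c_1,\dots,c_{j-1})$ and put $N'=N+j-1$. For integers $k_i$ to be chosen below, the maps
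$$\alpha_i(q,c)=\Big(H_i\big(c_i\,t(q)^{-k_i}\big).q,\ c\Big),\qquad q\in U\times\A^N,$$
are automorphisms of $U\times\A^{N'}$. Define valuations of $F(c)$ by
$$v_j=\ord_{E_j\times\A^{N'}},\qquad v_i=v_{i+1}\circ\alpha_i^*\quad(i=j-1,\dots,1),$$
and put $\Lambda_i=\{\chi\in L_{i-1}\mid v_i(\chi)=0\}$. Note that $v_i(t)=v_j(t)>0$ for all $i$.

\medskip
\noindent\textbf{Claim:} The $k_i$ can be chosen so that $v_i$ is trivial on $\K(\Lambda_i)$ for all $i\leq j$.

\medskip
\noindent\textit{Proof of the Claim:} We use descending induction. For $i=j$ we have $\Lambda_j=L_j$, and the assertion follows from Lemma \ref{Pole}. Let $i<j$ and suppose that $k_{i+1},\dots,k_{j-1}$ have been chosen. The automorphisms $\alpha_{i+1}^*,\dots,\alpha_{j-1}^*$ fix $c_i$ and preserve the field $F'=F(c_{i+1},\dots,c_{j-1})$. Hence on $F'(c_i)$ the valuation $v_{i+1}$, like $v_j$, is the Gauss extension of its restriction to $F'$.

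Let $a\,c^d$, $d\geq1$, be the leading term of the polynomial \eqref{Polynomial}. Since $v_{i+1}(t)>0$, we can choose $k_i$ so large that
$$\alpha_i^*(t_i)=a\,t^{-k_id}c_i^d\,(1+\epsilon)\quad\text{with}\quad v_{i+1}(\epsilon)>0 .$$
As $\alpha_i^*$ fixes $L_i$, we have $\Lambda_i\cap L_i=\Lambda_{i+1}$. As $v_i$ does not vanish on $L_i$, it follows that $\Lambda_i=\Z\chi\oplus\Lambda_{i+1}$, where $\chi=t_i^e\chi'$ with $e\neq0$ and $\chi'\in L_i$. Therefore
$$\alpha_i^*(\chi)=g\,c_i^{de}(1+\epsilon)^e\quad\text{with}\quad g\in F',\quad v_{i+1}(g)=0 .$$
The $v_{i+1}$-residue of this element is transcendental over the residue field of $F'$. A basis of $\Lambda_{i+1}$ lies in $F'$, is fixed by $\alpha_i^*$, and has algebraically independent $v_{i+1}$-residues by induction. Thus $v_{i+1}$ is trivial on $\alpha_i^*\K(\Lambda_i)$, which proves the Claim.

\medskip
Put $\alpha=\alpha_1\circ\dots\circ\alpha_{j-1}$, so that $v_1=v_j\circ\alpha^*$. Write $M=\Z\tilde t\oplus\Lambda_1$ with $v_1(\tilde t)>0$. This gives a splitting $T=S\times\Gm$ with $S=\Spec\K[\Lambda_1]$. Consider
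$$Y=X\times\A^{N'},\qquad Y^\circ=\alpha^{-1}(T^\circ\times\A^{N'}),\qquad E=E_j\times\A^{N'} .$$
The map $\alpha$ identifies $Y^\circ$ with a big open subset of $S\times\Gm\times\A^{N'}$. By the Claim, the hypotheses of Proposition \ref{Crossing} hold for this identification. Let $\psi:B_j\times\A^1\to Y$ be the resulting stable cylinder, and let $\varphi_j$ be its composition with the projection to $X$.

Assertion (2) is clear. We have $L_j\subseteq\Lambda_1$ and $t_j=\tilde t^{\,e}\chi$ for some $e>0$ and $\chi\in\Lambda_1$. Since $\alpha^*$ fixes $L_{j-1}$, assertion (1) follows from Proposition \ref{Crossing} (2).

For (3), assume that none of $\varphi_1,\dots,\varphi_{j-1}$ crosses $D$. By Lemma \ref{Action} (3) the actions $H_i$ preserve $D\times\A^N$, so $\alpha$ preserves $(D\cap U)\times\A^{N'}$. By (1) and the assumption on $p$, the function $\psi^*p$ is a power of $\psi^*t_j$ times a non-constant polynomial in $s$ which is prime to $\psi^*t_j$. So there is a prime divisor $\Delta\subseteq B_j\times\A^1$ dominating $B_j$ with $\ord_\Delta\psi^*p>0$ and $\ord_\Delta\psi^*t_j=0$. As $\psi$ is smooth, $\Delta$ dominates a prime divisor $D'$ of $Y$ with $\ord_{D'}p>0$ and $\ord_{D'}t_j=0$. In particular $D'\neq E$, and so $D'$ meets $Y^\circ$. Since $\alpha^*p=p$, the zero set of $p$ in $Y^\circ$ is $\alpha^{-1}((D\cap T^\circ)\times\A^{N'})$, which lies in $D\times\A^{N'}$. Hence $D'=D\times\A^{N'}$, and $\varphi_j$ crosses $D$.
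\end{proof}

\subsection{Invariant functions and invariant divisors}

We can now prove the general form of the main result.

\begin{thm}\label{General}
Let $X$ be a quasi-affine variety satisfying $(*)$. There is a largest regular sublattice $M_X\subseteq M$, and every maximal polar chain ends in $M_X$. For all large $N$ the following hold:
\begin{itemize}
\item[(1)] $\FML(X\times\A^N)=\K(M_X)$.
\item[(2)] The $\SAut(X\times\A^N)$-invariant prime divisors of $X_\reg\times\A^N$ are exactly the divisors $D\times\A^N$ such that $\ord_D$ is non-trivial on $\K(M_X)$.
\end{itemize}
\end{thm}

\begin{proof}
Fix a maximal polar chain $E_1,\dots,E_r$, and let $\varphi_1,\dots,\varphi_r$ be the stable cylinders which Proposition \ref{Induction} gives on $X_\reg$. They are also stable cylinders on $X$, so for large $N$ they define $\Ga$-actions on $X\times\A^N$.

Let $f\in\FML(X\times\A^N)$. Invariance under translations of $\A^N$ shows that $f\in\K(X)=\K(L_0)$. By Lemma \ref{Action} we have $\varphi_j^*f\in\K(B_j)$ for all $j$. If $f\in\K(L_{j-1})=\K(L_j)(t_j)$, then Proposition \ref{Induction} (1) forces $f\in\K(L_j)$. Hence $\FML(X\times\A^N)\subseteq\K(L_r)$. Conversely, by Lemma \ref{Obstruction} this field contains $\K(L)$ for every regular $L$, in particular for $L=L_r$. Since $\K(L_r)\cap M=L_r$, the lattice $L_r$ is the largest regular one. This proves the first assertions and (1).

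Because of the translations, every invariant prime divisor has the form $D\times\A^N$. If $\ord_D$ is non-trivial on $\K(M_X)$, then $D\times\A^N$ is a component of the divisor of an invariant function. It is then invariant under every action of the connected group $\Ga$. Now let $\ord_D$ be trivial on $\K(M_X)$. We show that $D$ is crossed by a stable cylinder.

Suppose first that $D$ meets $T^\circ$, where it is defined by an irreducible $p\in\K[M]$. No product of $p$ with a character lies in $\K[L_r]$. So there is a largest $j\leq r$ such that one of these products lies in $\K[L_{j-1}]$. At least two powers of $t_j$ occur in this product. By Proposition \ref{Induction} (3), one of $\varphi_1,\dots,\varphi_r$ crosses $D$.

Suppose now that $D$ is one of the finitely many prime divisors outside $T^\circ$. If $D=E_j$, then $\varphi_j$ crosses it. Otherwise consider the line bundle
$$\pi:X'=\Spec_{X_\reg}\bigoplus_{i\geq0}\mathcal O(iD)\,u^i\to X_\reg .$$
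The function $u$ is a fiber coordinate over $X_\reg\setminus D$ and has order one along $D'=\pi^{-1}(D)$. The variety $X'$ is smooth and quasi-affine, and it satisfies $(*)$ with the open subset $T^\circ\times\Gm$ and the lattice $M\oplus\Z u$. The valuation of $E_j'=\pi^{-1}(E_j)$ is the Gauss extension of $\ord_{E_j}$ with respect to $u$. By Lemma \ref{Pole}, the divisors $E_1',\dots,E_r'$ therefore form a polar chain with the lattices $L_j\oplus\Z u$. Since $\ord_{D'}u=1$ and $\ord_{D'}$ is trivial on $\K(L_r)$, this chain can be prolonged by $D'$. By Proposition \ref{Induction} (2) there is a stable cylinder on $X'$ crossing $D'$. Its composition with $\pi$ is a stable cylinder on $X$ crossing $D$.

Altogether only finitely many stable cylinders have been used. So (2) follows from Lemma \ref{Action} (3) for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We show that each condition is equivalent to $M_X=0$. For (3) and (4) this is contained in Theorem \ref{General}, since a form as in (4) is a constant multiple of $\omega_L$ for a primitive sublattice $L\neq0$. Clearly (2) implies (1). By Lemma \ref{Obstruction}, (1) implies $M_X=0$. The same lemma, applied to each coordinate direction of the affine space, shows that (5) implies $M_X=0$.

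Now let $M_X=0$ and let $N$ be large. By Theorem \ref{General} (1) and the results of \cite{AFKKZ} recalled in the introduction, $\SAut(X\times\A^N)$ acts infinitely transitively on an open orbit. Each component of the complement of this orbit in $X_\reg\times\A^N$ is invariant. By Theorem \ref{General} (2) none of them is a divisor. This gives (2).

Finally, let $W$ be a big open subset of $X_\reg$. It is quasi-affine, it satisfies $(*)$ with $T^\circ\cap W$, and $M_W=0$. So $\SAut(W\times\A^N)$ has an open orbit for large $N$. Every orbit has the form $(H_1\cdots H_m).q$ with suitable $\Ga$-subgroups $H_i$ (\cite{AFKKZ}, Prop.~1.5). This yields a dominant morphism $\A^m\to W$ and proves (5) together with the last assertion.
\end{proof}

\section{Applications and remarks}

\begin{proof}[Proof of Corollary \ref{Cones}]
On a variety with rational singularities every regular form on the smooth locus extends to a resolution (\cite{KS}; the case of a general $\K$ follows by the Lefschetz principle). As $V$ is rational and projective, $V_\reg$ therefore has no non-zero regular forms of positive degree.

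The cone $X$ without its vertex is a principal $\Gm$-bundle over $V$. It is trivial over $T^\circ$, because $\operatorname{Pic}(T^\circ)=0$. So $X$ satisfies $(*)$ with the lattice $M\oplus\Z u$, where $u$ is homogeneous of degree one. Suppose that $L\neq0$ is a regular sublattice. If $L\subseteq M$, then $\omega_L$ descends to a regular form on $V_\reg$, which is impossible. Otherwise the contraction of $\omega_L$ with the Euler field is a non-zero multiple of $\omega_{L\cap M}$. This form is regular, so $L\cap M=0$ by the previous case. Thus $L=\Z\chi$, where $\chi$ is homogeneous of some degree $m\neq0$. Since $\dlog\chi$ is regular, $\chi$ has neither zeros nor poles. Then $mH$ is linearly equivalent to zero, which contradicts ampleness. This proves (1).

The preimage of $V_\reg\setminus Z$ is big in $X_\reg$, so Theorem \ref{Main} gives a dominant morphism $\A^m\to V_\reg\setminus Z$. If $\K=\overline{\mathbb Q}$, this morphism extends to models over a ring of $S$-integers of some number field. The images of the $S$-integral points of $\A^m$ are Zariski dense. This proves (2).
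\end{proof}

The criterion also has a purely topological sufficient condition.

\begin{cor}
Let $X$ be a smooth complex affine variety satisfying $(*)$, with $H^p(X,\mathbb Q)=0$ for all $p>0$. Then $X\times\A^N$ is flexible in codimension one for large $N$.
\end{cor}

\begin{proof}
If $\omega_L$ is regular on $X$, it is a logarithmic form on any completion of $X$ by a simple normal crossing divisor. A non-zero logarithmic $p$-form has a non-zero class in $H^p(X,\mathbb C)$ (\cite{De}, Cor.~3.2.13 and 3.2.14). So condition (4) of Theorem \ref{Main} holds.
\end{proof}

\begin{ex}
Consider a normal hypersurface
$$X=\{x_1^{a_1}\cdots x_r^{a_r}\,y=F(x_1,\dots,x_r,z_1,\dots,z_m)\},\qquad a_i\geq1,$$
such that $F|_{x_i=0}\notin\K[x_{i+1},\dots,x_r]$ for each $i$. It contains $\Gm^r\times\A^m$. Condition (3) of Theorem \ref{Main} holds for the basis $z_1,\dots,z_m,x_1,\dots,x_r$. The first $m$ divisors are the closures of the hyperplanes $\{z_j=0\}$ in $\Gm^r\times\A^m$. The others are $\{x_i=q_i=0\}$, where $q_i$ is an irreducible factor of $F|_{x_i=0}$ which does not lie in $\K[x_{i+1},\dots,x_r]$. So $X\times\A^N$ is flexible in codimension one for large $N$. The Russell cubic is of this form with $r=1$; for it much more is known, namely that $X\times\A^1$ is flexible \cite{Po}.

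Forms of higher degree cannot be omitted from condition (4). The surface $\{x_1x_2y=1+x_1+x_2\}$ has only constant units, so no non-zero form $\dlog\chi$ is regular on it. But $\dlog x_1\wedge\dlog x_2$ is regular by Lemma \ref{Pole}, and hence $M_X=M$.
\end{ex}

\begin{rem}
The factor $\A^N$ is needed both for the existence of the open orbit and for its size. The cone over a smooth cubic surface has no non-trivial $\Ga$-action \cite{CPW}, although Corollary \ref{Cones} applies to it, as it does to the cones over all smooth projective rational surfaces. The smooth varieties of \cite{Ni} are generically flexible and have an $\SAut$-invariant divisor. They contain an open subset $\Gm\times\A^{n-1}$, so by Theorem \ref{Main} this divisor ceases to be invariant in $X\times\A^N$ for large $N$.
\end{rem}

Kovalenko's question extends to the present setting as follows.

\medskip
\noindent\textbf{Question:} Let $X$ be a smooth affine variety satisfying the conditions of Theorem \ref{Main}. Is $X\times\A^N$ flexible for large $N$?

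\end{document}
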